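\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\eps}{\varepsilon}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\tv}[1]{\lVert #1\rVert_{\mathsf{TV}}}
\newcommand{\tmix}{t_{\mathsf{mix}}}
\newcommand{\atmix}{t^{\sharp}_{\mathsf{mix}}}
\newcommand{\hatmix}{\widehat{t}^{\,\sharp}_{\mathsf{mix}}}
\newcommand{\hQ}{\widehat{Q}}
\newcommand{\bQ}{\overline{Q}}
\newcommand{\Ce}{C_{\mathsf{erg.}}}
\newcommand{\Cue}{C_{\mathsf{u.erg.}}}

\title{Estimating the Average-Mixing Time of a Markov Chain:\\ A Short Proof}
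\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wolfer and Alquier bounded the trajectory length that suffices to estimate the average-mixing time of a countable-state Markov chain, with separate arguments for ergodic and for uniformly ergodic chains. We derive both bounds from one elementary inequality for empirical distributions, which requires no mixing assumption. The proof is self-contained and uses no coupling, covariance inequality or spectral theory. In the ergodic case, it also lowers the explicit dependence on the accuracy from an inverse fourth power to an inverse square.
\end{abstract}

\tableofcontents

\section{Introduction}

The mixing time $\tmix$ of a Markov chain measures how long it takes to approach stationarity from the least favorable state. The average-mixing time $\atmix$, studied by \citet{MS}, weighs starting states by their stationary probabilities instead. It can be far smaller than $\tmix$, and it is finite for every ergodic chain on a countable space. The main theorem of \citet[Theorem~3.5]{WA} states that a plug-in estimator recovers $\atmix$ from one trajectory, whose required length does not involve the smallest stationary probability.

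That theorem has two parts, and each has its own proof. For ergodic chains, the authors bound the mean error through the covariance inequality of \citet{Rio}. They then control deviations with the independent blocks of \citet{Yu} and Hoeffding's inequality. For uniformly ergodic chains, they bound the mean error through the pseudo-spectral gap, and control deviations with a McDiarmid inequality built on Marton couplings, both from \citet{Paulin}. We know of no other proof.

In this paper, we replace these four steps with a single lemma, proved from Markov's inequality and elementary properties of the exponential function. The lemma compares the empirical distribution of an arbitrary sequence with the average of its conditional distributions. Mixing enters only afterwards, through a few lines for each kind of ergodicity.

\subsection{Related work}

\subsubsection{Estimation of mixing parameters}

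The worst-case mixing time was estimated from one path by \citet{Hsu} for reversible chains and by \citet{WK} without reversibility. For $\beta$-mixing coefficients, see \citet{MSS,KL,GK}. Our estimator is that of \citet{WA}. We also keep their two outer reductions, namely a triangle inequality and a union bound over lags, and we reprove both. Lower bounds for the problem were recently obtained by \citet{JE}.

\subsubsection{Deviation of empirical distributions}

Total variation bounds on countable spaces in terms of the half-norm appear in \citet{BK} for independent samples. The closest result to our lemma is that of \citet{KW} for uniformly ergodic chains, which combines a variance bound with a concentration inequality for Lipschitz functions.

The devices in our proof have earlier sources. Conditioning on a delayed past and splitting time into residue classes is used by \citet{AD} and \citet{ACN}, and recombining the classes by convexity goes back to \citet[Section~5]{Hoeffding}. The exponential supermartingale for counts is classical \citep{Freedman}, and so is mixing over its parameter \citep{Robbins}. The state-by-state comparison of counts with accumulated conditional probabilities was suggested by the soft local times of \citet{PT}. Absorbing an error term by contraction is standard in the perturbation theory of Markov chains \citep{Seneta}.

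\subsection{Main contributions}

\subsubsection{An inequality without mixing assumptions}

Lemma~\ref{lem:main} shows that an empirical distribution is as close to any fixed target as the averaged conditional distribution is, up to a sampling error. Both the entropic term and the confidence term in this error come from one exponential moment, so that no separate bound on the mean is needed.

\subsubsection{One bound for both ergodicity regimes}

Theorem~\ref{thm:main} gives a single sufficient trajectory length for estimating $\atmix$. It implies both parts of the theorem of Wolfer and Alquier, for the same estimator, over the whole range of parameters and with their numerical constants (Corollary~\ref{cor:WA}).

\subsection{Notation and setting}

We write $\bbN=\{1,2,\dots\}$, $a^+=\max\{a,0\}$, and $e_x$ for the point mass at $x$. For a summable vector $v$ we put $\tv{v}\doteq\frac12\sum_z|v(z)|$. For distributions $\mu,\nu$ on a countable set,
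\[
\tv{\mu-\nu}=\sum_z(\mu(z)-\nu(z))^+,
\qquad
\|\mu\|_{1/2}\doteq\Big(\sum_z\sqrt{\mu(z)}\Big)^2\ge1 .
\]
Throughout, $X_1,\dots,X_n$ is a stationary Markov chain on a finite or countable space $\calX$, with transition operator $P$ and stationary distribution $\pi$. It is ergodic, that is, irreducible, aperiodic and positive recurrent, so that $\tv{e_xP^t-\pi}$ is non-increasing in $t$ and tends to zero. For $t\ge0$ and $\xi>0$, define
\begin{align*}
\beta(t)&\doteq\sum_x\pi(x)\tv{e_xP^t-\pi}, &
\atmix(\xi)&\doteq\min\{t\in\bbN:\beta(t)\le\xi\},\\
d(t)&\doteq\sup_x\tv{e_xP^t-\pi}, &
\tmix&\doteq\min\{t\in\bbN:d(t)\le1/4\},
\end{align*}
with $\min\emptyset=\infty$. Under uniform ergodicity $\tmix$ is finite. In that case, the identity
$\mu P^t-\pi=\sum_x(\mu(x)-\pi(x))(e_xP^t-\pi)$
shows that $\tmix$ steps at least halve the distance to $\pi$, which gives the familiar bound
\begin{equation}\label{eq:halving}
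\atmix(\xi)\le\tmix\lceil\log_2(1/\xi)\rceil,\qquad \xi\in(0,1).
\end{equation}
Let $Q^{(s)}(x,y)\doteq\pi(x)P^s(x,y)$, so that $\beta(s)=\tv{Q^{(s)}-\pi\otimes\pi}$. For $p\in[1,\infty]$, the entropic terms of \citet{WA} are\footnote{They write $\calJ_p^{(s)}=\|Q^{(s)}\|_{(1-1/p)/2}^{1-1/p}$. This notation degenerates at $p=1$, where the sum given here is the quantity their proof produces.}
\[
\calJ_p^{(s)}\doteq\Big(\sum_{z:\,Q^{(s)}(z)>0}Q^{(s)}(z)^{(1-1/p)/2}\Big)^2,
\qquad
\calJ_{p,\xi}\doteq\max_{1\le s\le\atmix(\xi)}\calJ_p^{(s)} .
\]
Our analysis only involves $\calJ_\infty^{(s)}=\|Q^{(s)}\|_{1/2}$. Finite values of $p$ serve to state their theorem.

\subsection{Outline}

Section~\ref{sec:deviation} states the inequality for empirical distributions. Section~\ref{sec:estimation} applies it to the $\beta$-mixing coefficients and then to the average-mixing time. Appendix~\ref{sec:proofs} contains the deferred proofs.

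\section{Deviation of the empirical distribution of a dependent sequence}
\label{sec:deviation}

\begin{lemma}\label{lem:main}
Let $Z_1,\dots,Z_m$ be arbitrary random variables in a countable set $\calZ$, let $k\in\bbN$, and put $N=m/k$. Let $\nu_i$ be the conditional law of $Z_i$ given $Z_1,\dots,Z_{i-k}$, understood as the law of $Z_i$ when $i\le k$. Set
\[
\hQ\doteq\frac1m\sum_{i=1}^m e_{Z_i},\qquad \bQ\doteq\frac1m\sum_{i=1}^m\nu_i .
\]
For every distribution $Q$ on $\calZ$ with $J\doteq\|Q\|_{1/2}<\infty$ and every $u>0$, with probability at least $1-e^{-u}$,
\[
\tv{\hQ-Q}\le\tv{\bQ-Q}+\frac{\sqrt J+2\sqrt u}{\sqrt N}.
\]
\end{lemma}

The proof is in Appendix~\ref{proof:lemma}. The idea is to count only the states that are visited too rarely, which is enough for total variation. We may then cap $\bQ(z)$ at $Q(z)$. The shortfall of $\hQ(z)$ below the capped value has a sub-Gaussian tail with the deterministic variance parameter $Q(z)/N$, however dependent the sequence is.

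\section{Estimation from a single trajectory}
\label{sec:estimation}

\subsection{Estimation of the \texorpdfstring{$\beta$}{beta}-mixing coefficients}

For a lag $s<n$, let $m=\lfloor(n-1)/s\rfloor$ and form the pairs
\begin{equation}\label{eq:pairs}
Z_i\doteq(X_{1+(i-1)s},X_{1+is}),\qquad 1\le i\le m.
\end{equation}
Let $\hQ$ be their empirical distribution and $\widehat\pi$ its first marginal. The estimator of \citet{WA} is
\[
\widehat\beta(s)\doteq\tv{\hQ-\widehat\pi\otimes\widehat\pi},
\]
extended by $\widehat\beta(s)=0$ for $s\ge n$.

\begin{proposition}[PAC bound]\label{prop:beta}
Let $\gamma,\delta\in(0,1)$, $s\in\bbN$ and $\tau=\min\{\tmix,\atmix(\gamma\delta/12)\}$. If
\[
n\ge\frac{45(\tau+2s)}{\gamma^2}\left(\sqrt{\calJ_\infty^{(s)}}+2\sqrt{\log\frac2\delta}\right)^2,
\]
then $|\widehat\beta(s)-\beta(s)|\le\gamma$ with probability at least $1-\delta$.
\end{proposition}

The proof, in Appendix~\ref{proof:beta}, applies Lemma~\ref{lem:main} to the pairs with a delay of at least $\tau$ steps. Average mixing makes $\tv{\bQ-Q}$ small in expectation. Worst-case mixing bounds it by half of $\tv{\hQ-Q}$, up to a boundary term.

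\subsection{Estimation of the average-mixing time}

Define $\hatmix(\xi)\doteq\min\{s\in\bbN:\widehat\beta(s)\le\xi\}$. Fix $\xi,\eps,\delta\in(0,1)$ and abbreviate
\[
t_-\doteq\atmix(\xi(1+\eps))\ \le\ t_0\doteq\atmix(\xi)\ \le\ t_+\doteq\atmix(\xi(1-\eps)).
\]

\begin{theorem}\label{thm:main}
Let $\tau=\min\{\tmix,\atmix(\xi\eps\delta/(12t_0))\}$. If
\begin{equation}\label{eq:main}
n\ge\frac{45(\tau+2t_+)}{\xi^2\eps^2}
\left(\sqrt{\calJ_{\infty,\xi(1-\eps)}}+2\sqrt{\log\frac{2t_0}{\delta}}\right)^2,
\end{equation}
then $\hatmix(\xi)\in[t_-,t_+]$ with probability at least $1-\delta$.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:beta} with accuracy $\xi\eps$ and failure probability $\delta/t_0$ to the lags $1,\dots,t_--1$ and $t_+$. There are at most $t_0$ of them, so with probability at least $1-\delta$ all the estimates are accurate. On this event, $\widehat\beta(s)\ge\beta(s)-\xi\eps>\xi$ for $s<t_-$, while $\widehat\beta(t_+)\le\beta(t_+)+\xi\eps\le\xi$.
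\end{proof}

Each of the two conditions below implies \eqref{eq:main}, as we check in Appendix~\ref{proof:WA}.

\begin{corollary}[Theorem~3.5 of \citealp{WA}]\label{cor:WA}
Let $\Ce=30$ and $\Cue=3\sqrt2$. In each of the following cases, $\hatmix(\xi)\in[t_-,t_+]$ with probability at least $1-\delta$.
\begin{enumerate}
\item The chain is ergodic and
\[
n\ge1+\Ce^2\,\frac{t_++\atmix(\eta)}{\xi^4\eps^4}\,(1+C_{\eps,\xi})\log\frac{4t_0}{\delta},
\]
where $\calB_p\doteq\sum_{t=0}^{n-2}\beta(t)^{1/p}$ and
\[
\eta\doteq\frac{\xi^2\eps^2\delta}{2t_0\,\Ce\log(16t_0/\delta)},
\qquad
C_{\eps,\xi}\doteq\inf_{1\le p<\infty}\calB_p\,\calJ_{p,\xi(1-\eps)}<\infty .
\]
\item The chain is uniformly ergodic, $\calJ_{\infty,\xi(1-\eps)}<\infty$, and
\[
n\ge1+4\tmix\frac{1+2\big\lceil\log_2\frac1{\xi(1-\eps)}\big\rceil}{\xi^2\eps^2}
\max\left\{\Cue^2\calJ_{\infty,\xi(1-\eps)},\ 1152\log\frac{4\tmix\lceil\log_2\frac1\xi\rceil}{\delta}\right\}.
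\]
\end{enumerate}
\end{corollary}

\subsection{Comparison with prior results}

In the ergodic case, \eqref{eq:main} improves on the first condition of Corollary~\ref{cor:WA} in three ways. The parameters $p$ and $\calB_p$ disappear, the entropic and confidence terms are added rather than multiplied, and the factor $(\xi\eps)^{-4}$ becomes $(\xi\eps)^{-2}$.

\citet{JE} prove a lower bound of order $\tmix(\xi\eps)^{-2}\log(1/(4\delta))$, and ask whether the fourth power reflects a loose analysis. Theorem~\ref{thm:main} shows that it does. When $\tmix=\infty$, however, the time $\tau$ still depends on the accuracy and the confidence, as $\atmix(\eta)$ does. We do not claim that this dependence is optimal.

\section{Conclusion}

The sampling error of the plug-in estimator can be controlled before anything is assumed about mixing. What remains is the distance from the averaged conditional law to the stationary law, and both notions of mixing time bound this distance directly from their definitions. The two guarantees of Wolfer and Alquier thus have a common elementary proof.

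\appendix

\section{Proofs}
\label{sec:proofs}

\subsection{Proof of Lemma~\ref{lem:main}}
\label{proof:lemma}

For $z\in\calZ$, put
\[
W_z\doteq N\big(\min\{\bQ(z),Q(z)\}-\hQ(z)\big),\qquad
\sigma_z\doteq\sqrt{NQ(z)},\qquad
S\doteq\sum_zW_z^+ .
\]
We have $Q(z)-\hQ(z)=(Q(z)-\bQ(z))^++W_z/N$. Summing positive parts gives
\[
\tv{\hQ-Q}\le\tv{\bQ-Q}+S/N,
\]
so it suffices to show that $S\le\sqrt{NJ}+2\sqrt{Nu}$ with probability at least $1-e^{-u}$.

\paragraph{Linear combinations.}
Let $(\lambda_z)$ be non-negative and finitely supported, and set
\[
a_i\doteq\sum_z(1-e^{-\lambda_z})\nu_i(z),\qquad Y_i\doteq a_i-\lambda_{Z_i}.
\]
Then $Y_i$ is a function of $Z_1,\dots,Z_i$, and
\[
\bbE[e^{Y_i}\mid Z_1,\dots,Z_{i-k}]=e^{a_i}(1-a_i)\le1 .
\]
By successive conditioning, $\bbE\exp(\sum_{i\in I}Y_i)\le1$ for each residue class $I\subseteq\{1,\dots,m\}$ modulo $k$. Averaging over the $k$ classes, convexity gives $\bbE\exp(\frac1k\sum_{i=1}^mY_i)\le1$. Moreover,
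\[
\frac1k\sum_{i=1}^mY_i
=N\sum_z\big((1-e^{-\lambda_z})\bQ(z)-\lambda_z\hQ(z)\big)
\ge\sum_z\Big(\lambda_zW_z-\frac{\lambda_z^2\sigma_z^2}{2}\Big),
\]
where we lowered $\bQ(z)$ to $\min\{\bQ(z),Q(z)\}$ and then used $1-e^{-\lambda}\ge\lambda-\lambda^2/2$. Hence
\begin{equation}\label{eq:linear}
\bbE\exp\Big(\sum_z\lambda_zW_z\Big)\le\exp\Big(\frac12\sum_z\lambda_z^2\sigma_z^2\Big).
\end{equation}

\paragraph{Positive parts.}
Fix $\theta>0$ and a finite subset $F$ of the support of $Q$. For $z\in F$, take $\lambda_z=\theta+1/\sigma_z$. For $w\ge0$, two uses of $1+x\le e^x$ give
\[
e^{\theta w}-1\le\theta we^{\theta w}\le\theta\sigma_ze^{\lambda_zw-1}.
\]
Thus $e^{\theta w^+}\le1+\theta\sigma_ze^{\lambda_zw-1}$ for every real $w$, and
\[
\bbE\prod_{z\in F}e^{\theta W_z^+}
\le\bbE\prod_{z\in F}\big(1+\theta\sigma_ze^{\lambda_zW_z-1}\big)
\le\prod_{z\in F}\big(1+\theta\sigma_ze^{\lambda_z^2\sigma_z^2/2-1}\big).
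\]
For the last step, expand the product over subsets of $F$ and apply \eqref{eq:linear} to each term, with $\lambda$ set to zero outside the subset.

Since $\lambda_z^2\sigma_z^2=(1+\theta\sigma_z)^2\le2+2\theta^2\sigma_z^2$, each factor on the right is at most
$(1+\theta\sigma_z)e^{\theta^2\sigma_z^2}\le e^{\theta\sigma_z+\theta^2\sigma_z^2}$.
Let $F$ increase to the support of $Q$, outside which $W_z^+=0$. As $\sum_z\sigma_z=\sqrt{NJ}$ and $\sum_z\sigma_z^2=N$, monotone convergence yields
\[
\bbE e^{\theta S}\le\exp\big(\theta\sqrt{NJ}+\theta^2N\big).
\]
Markov's inequality with $\theta=\sqrt{u/N}$ completes the proof. \qed

\subsection{Proof of Proposition~\ref{prop:beta}}
\label{proof:beta}

Write $Q=Q^{(s)}$ and $D=\tv{\hQ-Q}$. By the triangle inequality, and because taking marginals does not increase total variation,
\[
|\widehat\beta(s)-\beta(s)|\le D+\tv{\widehat\pi\otimes\widehat\pi-\pi\otimes\pi}
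\le D+2\tv{\widehat\pi-\pi}\le3D .
\]
We therefore want $D\le\gamma/3$.

Put $k=1+\lceil\tau/s\rceil$, $u=\log(2/\delta)$ and $R=\big(\sqrt{\|Q\|_{1/2}}+2\sqrt u\big)^2/\gamma^2\ge1/\gamma^2$. Since $ms\ge n-s$ and $ks\le\tau+2s$, the assumption on $n$ gives $N=m/k\ge45R-1\ge44R$. Lemma~\ref{lem:main}, applied to the pairs \eqref{eq:pairs}, shows that with probability at least $1-\delta/2$,
\begin{equation}\label{eq:D}
D\le\tv{\bQ-Q}+\gamma/\sqrt{44}.
\end{equation}

We now compute $\bQ$. For $i\le k$, stationarity gives $\nu_i=Q$. For $i>k$, the pair $Z_i$ begins $r\doteq(k-1)s\ge\tau$ steps after $Z_{i-k}$ ends. By the Markov property, $\nu_i=Q+\Delta_{Z_{i-k}}$, where
\[
\Delta_{(x,y)}(x',y')\doteq\big(P^r(y,x')-\pi(x')\big)P^s(x',y').
\]
Consequently,
\[
\bQ-Q=\frac1m\sum_{i=1}^{m-k}\Delta_{Z_i},\qquad
\tv{\Delta_{(x,y)}}=\tv{e_yP^r-\pi},\qquad
\sum_zQ(z)\Delta_z=0,
\]
the last identity because the second marginal of $Q$ is $\pi$.

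\paragraph{Case $\tau=\atmix(\gamma\delta/12)$.}
Each $Z_i$ has law $Q$, so $\bbE\tv{\bQ-Q}\le\beta(r)\le\gamma\delta/12$. By Markov's inequality, $\tv{\bQ-Q}\le\gamma/6$ with probability at least $1-\delta/2$. Together with \eqref{eq:D}, this gives $D\le\gamma/3$ with probability at least $1-\delta$.

\paragraph{Case $\tau=\tmix$.}
Here $\tv{\Delta_z}\le1/4$ for every $z$. The identity
\[
\bQ-Q=\sum_z\big(\hQ(z)-Q(z)\big)\Delta_z-\frac1m\sum_{i=m-k+1}^m\Delta_{Z_i}
\]
then gives $\tv{\bQ-Q}\le D/2+1/(4N)$. On the event \eqref{eq:D}, we conclude that
\[
D\le\frac{2\gamma}{\sqrt{44}}+\frac1{2N}\le\frac{2\gamma}{\sqrt{44}}+\frac{\gamma^2}{88}<\frac\gamma3 .
\]
\qed

\subsection{Proof of Corollary~\ref{cor:WA}}
\label{proof:WA}

Write $J=\calJ_{\infty,\xi(1-\eps)}$ and $u=\log(2t_0/\delta)$. We verify \eqref{eq:main} in each case.

\paragraph{Ergodic case.}
Let $x_*$ maximize $\pi$. Both marginals of $Q^{(s)}$ equal $\pi$, so every $z\ne(x_*,x_*)$ satisfies
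\[
Q^{(s)}(z)\le1-\pi(x_*)\le\sum_x\pi(x)(1-\pi(x))=\beta(0).
\]
For such $z$ we get $Q^{(s)}(z)^{1/(2p)}\le\sqrt{\calB_p}$. Bounding the term $(x_*,x_*)$ by one, we obtain
\[
\sum_z\sqrt{Q^{(s)}(z)}\le1+\sqrt{\calB_p\calJ_p^{(s)}},
\qquad\text{hence}\qquad
\sqrt J\le1+\sqrt{C_{\eps,\xi}} .
\]
With $\ell=\log(4t_0/\delta)\ge\max\{1,u\}$, it follows that
\[
(\sqrt J+2\sqrt u)^2\le\big(3+\sqrt{C_{\eps,\xi}}\big)^2\ell\le10(1+C_{\eps,\xi})\ell .
\]
Also $\eta\le\xi\eps\delta/(12t_0)$, so $\tau+2t_+\le2(t_++\atmix(\eta))$. Since $45\cdot2\cdot10=\Ce^2$ and $\xi\eps<1$, condition \eqref{eq:main} holds.

\paragraph{Uniformly ergodic case.}
Let $H$ be the maximum in the statement. Then $J\le H/18$, while \eqref{eq:halving} gives $u\le H/1152$ and
$\tau+2t_+\le\tmix\big(1+2\lceil\log_2\frac1{\xi(1-\eps)}\rceil\big)$.
Finally,
\[
45(\sqrt J+2\sqrt u)^2\le45\Big(1+\frac14\Big)^2\frac H{18}<4H,
\]
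so \eqref{eq:main} holds again. \qed

\begin{thebibliography}{99}
\bibitem[Freedman(1973)]{Freedman}
D.~Freedman. Another note on the Borel--Cantelli lemma and the strong law, with the Poisson approximation as a by-product. \emph{Ann. Probab.}, 1:910--925, 1973.
\end{thebibliography}

\end{document}
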